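\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\newcommand{\one}{\mathbf 1}
\newcommand{\Jac}{\mathit{Jac}}

\begin{document}

\title{Reversible, mass-conserving networks:\\ multistationarity implies oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every reversible, mass-conserving reaction network with the capacity for multistationarity can oscillate in an open reactor. The result holds for mass action kinetics with Michaelis--Menten outflows, and for Michaelis--Menten kinetics with linear outflows. In both settings one stoichiometric condition, the presence of a critical fragment, is equivalent to multistationarity and to Turing instability, and it forces a Hopf bifurcation from a stable steady state. No negative feedback is assumed: it is derived from reversibility and conservation of mass. The limit cycles can be made stable if one outflow is cooperative. As a consequence, the capacity for Hopf bifurcation coincides with the capacity for instability. For mass action kinetics with linear outflows a critical fragment is not sufficient, and we give two further criteria for that case.
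\end{abstract}

\tableofcontents

\section{Introduction}

Multistationarity and oscillation are understood to very different degrees. Multistationarity is governed by signs of determinants, which can be read from the stoichiometry \cite{CF,BDB,BP}. For oscillation, the available results ask for more. Vassena \cite{V} showed that a mass action system has periodic orbits if a steady-state Jacobian is stable and yet has a principal minor of the wrong sign (Criterion I), and he asked for purely stoichiometric patterns that guarantee such hypotheses. For parameter-rich kinetics, Blokhuis, Stadler and Vassena \cite{BSV} gave such a pattern: an unstable-positive feedback inside a stable subnetwork. Inheritance theorems \cite{B} need a subnetwork that is already known to oscillate. The design principle of Boissonade and De Kepper \cite{BD} starts from a bistable system and \emph{adds} a slow negative feedback; see also \cite{GS}.

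Whenever these results start from a positive feedback, a second, stabilizing structure has to be found or supplied. Ivanova \cite{I} conjectured that a positive feedback alone, in the form of a \emph{critical fragment} that leaves out some species, should be enough; see \cite{MR} and \cite[Section 6]{V}. This cannot hold for all networks, and multistationarity does not imply oscillation in general \cite{T}.

We show that it does hold for open networks with two basic features of chemistry: reactions are reversible, and they conserve mass. There is no restriction on size, molecularity or deficiency. The reactor must allow for saturation, either in the outflows or in the reactions, and all kinetic parameters are free. Then
\[
\text{critical fragment}\iff\text{multistationarity}\iff\text{Turing instability}\iff\text{Criterion I},
\]
and each of these properties implies a Hopf bifurcation. In particular, the sign of a product of two integer determinants certifies oscillations.

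The proof has three ingredients. The first is Clarke's parametrization of the Jacobian \cite{C}. The second, which is the new one, is an exchange argument. We fix the reactions of a smallest critical fragment and replace its species one at a time. Reversibility and conservation of mass force one of these replacements to reverse the sign of the feedback. The third is the theorem of Fisher and Fuller \cite{FF}, used as in \cite{V}. It lets us eliminate all species except the two that were exchanged, and these two oscillate.

Section \ref{sec:rn} fixes the setting, and Section \ref{sec:jac} describes the Jacobians and defines critical fragments. Section \ref{sec:la} contains the exchange argument. The main result, Theorem \ref{thm:main}, is in Section \ref{sec:main}. Sections \ref{sec:int} and \ref{sec:ex} interpret it and show that its hypotheses are needed. Section \ref{sec:lin} treats mass action with linear outflows, and Section \ref{sec:con} lists what remains open.

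\section{Reaction networks}\label{sec:rn}

A \emph{reversible network} $\Gamma$ has species $X_1,\dots,X_n$ and reactions
\[
j:\qquad \sum_i Y^+_{ij}X_i\ \rightleftharpoons\ \sum_i Y^-_{ij}X_i,\qquad j=1,\dots,m,
\]
with nonnegative integer coefficients. Its stoichiometric matrix is $N=Y^--Y^+$. To \emph{reverse} a reaction is to interchange its two sides; this is only a relabeling. The network is \emph{mass-conserving} if
\begin{equation}\label{eq:mass}
c^TN=0\qquad\text{for some vector } c>0 .
\end{equation}
Inequalities between vectors or matrices are meant entrywise, and $\one=(1,\dots,1)^T$.

In an open reactor the concentrations obey
\begin{equation}\label{eq:ode}
\dot x=f(x):=N\big(r^+(x)-r^-(x)\big)+F-g(x).
\end{equation}
Here $r^\pm$ are the forward and backward rates, $F>0$ is the constant inflow, and $g_i(x_i)$ is the outflow of $X_i$. We treat two settings at once.

\medskip\noindent\textbf{(MA)} Mass action kinetics with Michaelis--Menten outflows:
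\[
r_j^\pm(x)=k_j^\pm\prod_i x_i^{Y^\pm_{ij}},\qquad g_i(x_i)=\ell_ix_i+\frac{V_ix_i}{K_i+x_i}.
\]
\textbf{(MM)} Michaelis--Menten kinetics, in the form used in \cite{V,VS}, with linear outflows:
\[
r_j^\pm(x)=k_j^\pm\prod_i\Big(\frac{x_i}{1+b^\pm_{ij}x_i}\Big)^{Y^\pm_{ij}},\qquad g_i(x_i)=\ell_ix_i .
\]

All parameters, including $F$, are positive and otherwise free. We say that $\Gamma$ \emph{admits} a property if \eqref{eq:ode} has it for some parameters. An outflow is \emph{cooperative} if it has the form
\begin{equation}\label{eq:hill}
g_i(x_i)=\ell_ix_i+\frac{V_ix_i^h}{K_i^h+x_i^h}
\end{equation}
with an integer $h\ge2$.

A matrix is \emph{stable} if all its eigenvalues have negative real part, and \emph{unstable} if one has positive real part. The same words apply to a positive steady state through its Jacobian $\Jac$. \emph{Multistationarity} is the existence of two positive steady states. A \emph{Turing instability} is a stable steady state for which $\Jac-D$ has a positive real eigenvalue for some positive diagonal matrix $D$. At a \emph{local Hopf bifurcation}, a simple pair of eigenvalues crosses the imaginary axis with nonzero speed, and no other eigenvalue lies on that axis. This produces nonconstant periodic orbits \cite{GH}. The bifurcation is \emph{from a stable steady state} if the other eigenvalues have negative real part.

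\section{Jacobian parametrization}\label{sec:jac}

Following Clarke \cite{C}, we use logarithmic derivatives. At a point $\bar x>0$ put
\[
R^\pm_{ij}=\bar x_i\,\frac{\partial r_j^\pm}{\partial x_i}(\bar x),\qquad W=R^+-R^-,\qquad \delta_i=\bar x_i\,g_i'(\bar x_i)>0 .
\]
Then
\begin{equation}\label{eq:jac}
\Jac=B\diag(1/\bar x),\qquad B:=NW^T-\diag(\delta).
\end{equation}
We call a pair $(R^+,R^-)$ \emph{admissible} if
\begin{itemize}
\item in setting (MA), $R^\pm=Y^\pm\diag(v^\pm)$ for some fluxes $v^\pm>0$;
\item in setting (MM), $R^\pm$ is nonnegative and has the same support as $Y^\pm$.
\end{itemize}
In both settings the admissible pairs are parametrized linearly by an open orthant, and $(Y^+,Y^-)$ is admissible. The \emph{variables} are the fluxes in (MA) and the nonzero entries of $R^\pm$ in (MM).

\begin{lemma}\label{lem:real}
Every admissible pair, every $\delta>0$ and every $\bar x>0$ are realized together at a steady state $\bar x$ of \eqref{eq:ode}. The parameters can be chosen to depend analytically on $\bar x$.
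\end{lemma}

\begin{proof}
In (MA), choose $k^\pm$ such that $r^\pm(\bar x)=v^\pm$. For $\theta\in(0,1)$ define $\ell_i,K_i,V_i$ by
\[
\ell_i\bar x_i=\frac{\delta_i}2,\qquad \frac{\bar x_i}{K_i+\bar x_i}=\theta,\qquad V_i\,\theta(1-\theta)=\frac{\delta_i}2 .
\]
Then $\bar x_ig_i'(\bar x_i)=\delta_i$ and $g_i(\bar x_i)>\delta_i/(2-2\theta)$. For $\theta$ close to $1$, the inflow $F:=g(\bar x)-N(v^+-v^-)$ is positive.

In (MM), fix a large $\Lambda$. Choose $b^\pm_{ij}>0$ with $\Lambda Y^\pm_{ij}/(1+b^\pm_{ij}\bar x_i)=R^\pm_{ij}$, and then $k^\pm$ with $r^\pm_j(\bar x)=\Lambda$. All net rates vanish at $\bar x$, and we take $F_i=\ell_i\bar x_i=\delta_i$.
\end{proof}

We write $A[\kappa,E]$ for the submatrix with rows $\kappa$ and columns $E$, and $A[\kappa]=A[\kappa,\kappa]$. For a set $\kappa$ of species and a set $E$ of reactions of the same size, define
\begin{equation}\label{eq:p}
p(\kappa,E):=\det\big(-N[\kappa,E]\big)\,\det W[\kappa,E].
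\end{equation}
This is a polynomial which is affine in each variable. Any of its monomials dominates when the variables in it are large and the others small. Hence $p(\kappa,E)$ is negative at some admissible pair exactly when it has a negative coefficient. At the pair $(Y^+,Y^-)$ we have $W=-N$, so
\begin{equation}\label{eq:nonzero}
\det N[\kappa,E]\ne0\quad\Longrightarrow\quad p(\kappa,E)\not\equiv0 .
\end{equation}

\begin{definition}
The pair $(\kappa,E)$ is a \emph{critical fragment} of size $|E|$ if $p(\kappa,E)$ has a negative coefficient.
\end{definition}

The condition involves only the stoichiometry. In (MA) it says that, after reversing some reactions of $E$,
\begin{equation}\label{eq:crit}
\det\big(-N[\kappa,E]\big)\,\det Y^+[\kappa,E]<0 .
\end{equation}
This is Ivanova's notion \cite{I,MR}, and also the failure of the injectivity test of Craciun and Feinberg \cite{CF}. In (MM) it says that some $k\times k$ Child-Selection matrix has a determinant of sign $(-1)^{k-1}$. Every unstable-positive feedback in the sense of \cite{VS} is of this kind.

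A matrix $A$ is a $P^-$ matrix if all principal minors of $-A$ are positive, and a $P_0^-$ matrix if they are nonnegative. The Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\det\big(-(NW^T)[\kappa]\big)=\sum_{|E|=|\kappa|}p(\kappa,E).
\end{equation}
The next lemma is the standard injectivity argument \cite{CF,BDB,BP}. The \emph{closed reactor} is \eqref{eq:ode} with $F=g=0$.

\begin{lemma}\label{lem:inj}
Suppose that $\Gamma$ has no critical fragment. Then $B$ is a $P^-$ matrix for all admissible pairs and all $\delta>0$. There is at most one positive steady state for any outflows with $g_i'>0$. The closed reactor has at most one positive steady state in each class $x+\operatorname{im}N$.
\end{lemma}

\begin{proof}
By \eqref{eq:CB}, $NW^T$ is a $P_0^-$ matrix, so $B$ is a $P^-$ matrix. Let $x,\tilde x$ be positive steady states and $\xi=\log x-\log\tilde x$. Average $R^\pm$ and $\delta$ over the segment from $\log\tilde x$ to $\log x$. The averaged pair is admissible and $0=f(x)-f(\tilde x)=B\xi$. Thus $\xi=0$.

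In the closed reactor we get $NW^T\xi=0$, where $\xi=D(x-\tilde x)$ for a positive diagonal $D$. The determinant of $-NW^TD$ on $\operatorname{im}N$ is the sum of its principal minors of order $\operatorname{rank}N$. It is positive by \eqref{eq:nonzero} and \eqref{eq:CB}. Hence $x-\tilde x\in\operatorname{im}N$ implies $x=\tilde x$.
\end{proof}

\section{Linear algebra: signatures and basis exchange}\label{sec:la}

We first recall a sign property from the theory of $N$-matrices \cite{PR}, with a proof.

\begin{lemma}\label{lem:sig}
Let $M$ be a real $k\times k$ matrix with $\det M<0$ whose proper principal minors are positive. Put $G=-M^{-1}$. Then there is $\sigma\in\{\pm1\}^k$ with $\sign G_{jl}=\sigma_j\sigma_l$ for all $j,l$.
\end{lemma}

\begin{proof}
By Jacobi's identity, all principal minors of $M^{-1}$ are negative. The principal minors of $G$ of orders $1,2,3$ therefore have signs $+,-,+$. Thus $G_{jj}>0$, and $G_{jl}G_{lj}>G_{jj}G_{ll}$ for $j\ne l$. In a principal minor of order three, the identity and the three transpositions then contribute a negative sum. The two $3$-cycles contribute terms of equal sign, so both are positive. Take $\sigma_j=\sign G_{1j}$.
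\end{proof}

We call $\sigma$, which is unique up to a global sign, the \emph{signature} of $M$. No entry of $G$ vanishes, so the signature is constant along any continuous path of such matrices.

For the rest of this section, $\Gamma$ is reversible and mass-conserving, and $E$ is the reaction set of a critical fragment of smallest size $k$. Until Proposition \ref{prop:hopf} we keep only the columns $E$ of $N$, $Y^\pm$, $R^\pm$ and $W$. Then $N$ is an $n\times k$ matrix of rank $k$. A \emph{basis} is a set $\kappa$ of $k$ species for which $N_\kappa:=N[\kappa,E]$ is invertible. We put $W_\kappa=W[\kappa,E]$ and $p_\kappa=p(\kappa,E)$. Minimality and \eqref{eq:nonzero} give, at every admissible pair,
\begin{equation}\label{eq:min}
p(\kappa',E')\ge0\ \text{ for } E'\subsetneq E,\quad\text{with strict inequality if }\det N[\kappa',E']\ne0 .
\end{equation}
An admissible pair is \emph{generic} if $p_\kappa\ne0$ for every basis $\kappa$. Generic pairs are dense, by \eqref{eq:nonzero}.

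\begin{proposition}[Exchange]\label{prop:ex}
There are an admissible pair, a set $I$ of $k-1$ species, and two further species $X$ and $Z$ such that
\begin{equation}\label{eq:ex}
p_{I\cup\{X\}}<0<p_{I\cup\{Z\}} .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to find an admissible pair and two bases with $p_\kappa<0<p_{\kappa'}$. Indeed, we may then assume that the pair is generic. Any two bases are joined by a sequence of bases in which one species is replaced at a time, and the sign changes at some step. So suppose, for a contradiction, that
\begin{equation}\label{eq:H}
\text{at no admissible pair do two of the numbers $p_\kappa$ have opposite signs.}
\end{equation}

\emph{Step 1: all bases share one signature.} For $d\in\mathbb R^n_{\ge0}$ let
\[
M(d)=-W^T\diag(d)\,N .
\]
Its principal minor on $E'\subseteq E$ equals $\sum_{\kappa'}p(\kappa',E')\prod_{i\in\kappa'}d_i$. If the support of $d$ contains a basis, then all proper principal minors are positive, by \eqref{eq:min}.

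Call an admissible pair \emph{negative} if $p_\kappa<0$ for some basis $\kappa$. By \eqref{eq:H}, $\det M(d)<0$ whenever the support of $d$ contains such a basis. Lemma \ref{lem:sig} applies to these matrices $M(d)$. Moving $d$ along a segment shows that they all have the signature of $M(\one)$. We call it the signature of the pair. It is constant along paths of negative pairs.

Fix a generic negative pair $(R^+,R^-)$, so that $p_\kappa<0$ for every basis. Reversing reaction $j$ changes the sign of column $j$ in both $N$ and $W$. This preserves every $p_\kappa$ and changes the sign of $\sigma_j$. We may therefore assume that $\sigma=\one$.

For a basis $\kappa$ and $i\in\kappa$, let $u_i$ and $a_i$ be the columns of $N_\kappa^{-1}$ and $W_\kappa^{-1}$ with index $i$. If $d$ has support $\kappa$, then
\begin{equation}\label{eq:G}
-M(d)^{-1}=\sum_{i\in\kappa}\frac{u_ia_i^T}{d_i}.
\end{equation}
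This matrix is positive for all such $d$, so $u_ia_i^T\ge0$. The vectors $u_i$ and $a_i$ are nonzero. Hence, for every basis $\kappa$ and every $i\in\kappa$,
\begin{equation}\label{eq:star}
\text{either}\quad u_i\ge0,\ a_i\ge0\qquad\text{or}\quad u_i\le0,\ a_i\le0 .
\end{equation}
The same holds at any generic negative pair of signature $\one$. Note that the $u_i$ do not depend on the pair.

\emph{Step 2: conservation of mass gives two special bases.} The rows $N_i$ of $N$ span $\mathbb R^k$, and $\sum_ic_iN_i=0$ with $c>0$. Thus every vector of $\mathbb R^k$ is a nonnegative combination of rows. Choose $\beta>0$ in $\mathbb R^k$ outside all proper subspaces spanned by rows. By Carath\'eodory's theorem for cones, there is a basis $\kappa^+$ with $\beta=\sum_{i\in\kappa^+}t_iN_i$ and all $t_i>0$. Since $t_i=\beta\cdot u_i$, the first alternative in \eqref{eq:star} holds for all $i\in\kappa^+$. The same argument for $-\beta$ gives a basis $\kappa^-$. So
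\[
N_{\kappa^+}^{-1}\ge0,\qquad N_{\kappa^-}^{-1}\le0 .
\]

\emph{Step 3: the pairs $(R^++tY^+,R^-)$ are negative for all $t\ge0$.} We use the basis $\kappa^+$. Put $\rho_i=a_i\cdot\one>0$ for $i\in\kappa^+$ and $\rho_i=0$ otherwise. Then $W^T\rho=\one$. Put $u=N_{\kappa^+}^{-1}\one>0$, so that $\diag(\rho)Nu=\rho$. For the matrix $M_t(\rho)$ of the new pair,
\[
M_t(\rho)\,u=-(W+tY^+)^T\rho\le-\one .
\]
Hence $M_t(\rho)+D$ is singular for a positive diagonal matrix $D$. The proper principal minors of $M_t(\rho)$ are positive, so $\det M_t(\rho)<0$. This means that $p_{\kappa^+}<0$. All pairs on the ray are therefore negative, and their signature is $\one$.

\emph{Step 4: the contradiction.} Take $t$ large and perturb slightly. We obtain a generic negative pair $(\tilde R^+,\tilde R^-)$ of signature $\one$ with
\[
\tilde R^+\ge tY^+,\qquad \tilde R^-\le tY^- .
\]
At this pair we use the basis $\kappa^-$. There $u_i\le0$, hence $a_i\le0$ by \eqref{eq:star}. Put $\rho_i=a_i\cdot\one<0$ for $i\in\kappa^-$ and $\rho_i=0$ otherwise. Since $\rho\le0$,
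\[
\one=(\tilde R^+-\tilde R^-)^T\rho\ \le\ t\,(Y^+-Y^-)^T\rho=-t\,N^T\rho .
\]
Take the scalar product with $-u_i\ge0$, for any $i\in\kappa^-$. We get $0<-u_i\cdot\one\le t\rho_i<0$, which is absurd.
\end{proof}

We now return to the whole network. We use the theorem of Fisher and Fuller \cite{FF} in the following form: for every $P^-$ matrix $A$ there is a positive diagonal matrix $D$ such that $AD$ is stable.

\begin{proposition}\label{prop:hopf}
Let \eqref{eq:ex} hold at an admissible pair for $E$. Fix any $\delta_Z>0$, and let $O$ be the set of species outside $I\cup\{X,Z\}$. There is $\delta_X>0$ with the following property. Let the $\delta_i$, $i\in I$, and the variables of the reactions outside $E$ be small enough, and then let the $\delta_i$, $i\in O$, be large enough. Then $\det(-B[I\cup\{X\}])<0$. Moreover, there is an analytic curve $\bar x(\mu)>0$ along which a simple pair $\lambda,\bar\lambda$ of eigenvalues of $B\diag(1/\bar x(\mu))$ crosses the imaginary axis. At the crossing all other eigenvalues have negative real part, and
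\begin{equation}\label{eq:cross}
\partial_\mu\operatorname{Re}\lambda<0,\qquad \partial_{\delta_Z}\operatorname{Re}\lambda<0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $A=NW^T$ be formed with the reactions of $E$ only. The rows of $N$ indexed by $I$ are independent, so $A[I]$ is a $P^-$ matrix by \eqref{eq:CB} and \eqref{eq:min}. Let $C$ be the $2\times2$ Schur complement of $A[I]$ in $A[I\cup\{X,Z\}]$. By \eqref{eq:ex}, and because $\operatorname{rank}A\le k$,
\begin{equation}\label{eq:C}
C_{XX}=:a>0,\qquad C_{ZZ}=:-b<0,\qquad\det C=0 .
\end{equation}
Choose $\delta_X$ with $a\delta_Z/(b+\delta_Z)<\delta_X<a$. The matrix $\hat C=C-\diag(\delta_X,\delta_Z)$ has determinant $\delta_X(b+\delta_Z)-a\delta_Z$. Thus
\begin{equation}\label{eq:Chat}
\hat C_{XX}>0,\qquad\hat C_{ZZ}<0,\qquad\det\hat C>0 .
\end{equation}
These inequalities are strict. They remain true for the Schur complement of $B[I]$ in $B[I\cup\{X,Z\}]$ when the $\delta_i$, $i\in I$, and the other reactions are small. Also $B[I]$ remains a $P^-$ matrix. In particular $\det(-B[I\cup\{X\}])<0$.

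Put $\Phi=I\cup O$. When the $\delta_i$, $i\in O$, are large, $B[\Phi]$ is a $P^-$ matrix, and the Schur complement of $B[\Phi]$ in $B$ is close to the previous one. We now call this complement $\hat C$. It satisfies \eqref{eq:Chat}.

Choose a positive diagonal $D$ with $B[\Phi]D$ stable, and set
\[
\bar x_X=1,\qquad \bar x_Z=1/\mu,\qquad \bar x_i=\eta/D_{ii}\quad(i\in\Phi).
\]
The eigenvalues are the roots of $\det(\lambda\diag(\bar x)-B)$. As $\eta\to0$, $n-2$ of them are asymptotic to the eigenvalues of $\eta^{-1}B[\Phi]D$, and so have negative real part. At $\eta=0$ the determinant is a nonzero multiple of the characteristic polynomial of $\hat C\diag(1,\mu)$. This matrix has positive determinant and trace $\hat C_{XX}+\mu\hat C_{ZZ}$. Its eigenvalues are purely imaginary at $\mu=-\hat C_{XX}/\hat C_{ZZ}>0$, where
\[
\partial_\mu\operatorname{Re}\lambda=\hat C_{ZZ}/2<0,\qquad\partial_{\delta_Z}\operatorname{Re}\lambda=-\mu/2<0 .
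\]
Simple roots depend analytically on $(\mu,\delta_Z,\eta)$. The crossing and \eqref{eq:cross} therefore persist for small $\eta>0$.
\end{proof}

\section{Nonlinear dynamics: one theorem and two corollaries}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a reversible, mass-conserving network, in setting \textup{(MA)} or \textup{(MM)}. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has a critical fragment.
\item $\Gamma$ admits multistationarity.
\item $\Gamma$ admits a stable steady state whose Jacobian is not a $P_0^-$ matrix.
\item $\Gamma$ admits a Turing instability.
\end{enumerate}
If they hold, then $\Gamma$ admits a local Hopf bifurcation from a stable steady state, and hence periodic orbits. If one suitable species is given a cooperative outflow \eqref{eq:hill} with large $h$, the bifurcation can be made supercritical, so that there is a stable limit cycle. In \textup{(MA)} the rate constants can moreover be chosen detailed balanced.
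\end{theorem}

Here \emph{detailed balanced} means that $r^+(x^*)=r^-(x^*)$ for some $x^*>0$. The oscillation is then driven by the flows alone.

\begin{proof}
\emph{Each of 2, 3, 4 implies 1.} For 2 and 3 this is Lemma \ref{lem:inj}. If $\Jac-D$ has a positive real eigenvalue, then $B$ becomes singular when $\delta$ is suitably increased. Lemma \ref{lem:inj} again gives a critical fragment.

\emph{1 implies 3, 4 and the Hopf bifurcation.} Apply Propositions \ref{prop:ex} and \ref{prop:hopf}. Lemma \ref{lem:real} turns $\bar x(\mu)$ into a curve of steady states of an analytic family of systems, with Jacobians $B\diag(1/\bar x(\mu))$. This is the required bifurcation. On one side of it $\Jac$ is stable, while $\det(-\Jac[I\cup\{X\}])<0$. This is 3. Let $D$ be small on $I\cup\{X\}$ and large elsewhere. Then $\det(D-\Jac)<0$, so $\Jac-D$ has a positive real eigenvalue. This is 4.

\emph{1 implies 2.} In the same matrix $B$, increase $\delta_i$ for all $i\notin I\cup\{X\}$ until $\det(-B)<0$. Lemma \ref{lem:real} gives a zero of $-f$ of index $-1$. By \eqref{eq:mass}, $F>0$ and $\ell>0$, the field $f$ points strictly inward on the boundary of the simplex $\{x\ge0:\ c\cdot x\le L\}$ for all large $L$. The Brouwer degree of $-f$ on this simplex is $1$. So there is another positive steady state.

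\emph{Detailed balance.} The columns of $N$ indexed by $E$ are independent. Hence there is $\nu\in\mathbb R^n$ with $\log(v_j^+/v_j^-)=(N^T\nu)_j$ for $j\in E$. Choose the small fluxes of the other reactions so that they satisfy the same relation. Then $x_i^*=e^{\nu_i}\bar x_i$ satisfies $r^+(x^*)=r^-(x^*)$.

\emph{Stability of the cycle.} Fix the bifurcation point, with eigenvalue $i\omega$, $\omega>0$. We change $g_Z$ while keeping $g_Z'(\bar x_Z)$ fixed, and we adjust $F_Z$ so that $\bar x$ remains a steady state. The Jacobian is unchanged. Let $\phi$ and $\psi$ be right and left eigenvectors for $i\omega$, with $\psi^T\phi=1$. The first Lyapunov coefficient is
\[
l_1=\frac1{2\omega}\operatorname{Re}\,\psi^TD^3f(\phi,\phi,\bar\phi)+Q,
\]
where $Q$ is a quadratic form in $D^2f$ determined by $\Jac$ \cite[Chapter 5]{K}. The third derivative of $g_Z$ contributes
\[
-\frac1{2\omega}\,g_Z'''(\bar x_Z)\,|\phi_Z|^2\operatorname{Re}(\psi_Z\phi_Z).
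\]
The number $\psi_Z\phi_Z$ is the derivative of $\lambda$ with respect to the entry $\Jac_{ZZ}$. Its real part is positive by \eqref{eq:cross}. It is thus enough to let $g_Z'''(\bar x_Z)\to+\infty$ with $g_Z''(\bar x_Z)$ bounded.

Take \eqref{eq:hill} and $\varepsilon=h^{-3/2}<\delta_Z$. Let the linear term contribute $\delta_Z-\varepsilon$ to $\bar x_Zg_Z'(\bar x_Z)$, and the cooperative term $\varepsilon$. Let $K_Z\to0$ under this constraint. Then $g_Z(\bar x_Z)\to\infty$, so $F_Z$ becomes positive. Up to an additive constant, the cooperative term converges in $C^3$ near $\bar x_Z$ to $-(\varepsilon/h)(\bar x_Z/x_Z)^h$. In the limit,
\[
\bar x_Z^2\,g_Z''(\bar x_Z)=-\varepsilon(h+1),\qquad\bar x_Z^3\,g_Z'''(\bar x_Z)=\varepsilon(h+1)(h+2).
\]
These tend to $0$ and $+\infty$ as $h\to\infty$. Hence $l_1<0$ for large $h$ and small $K_Z$. Along the curve $\bar x(\mu)$ we keep $\ell_Z\bar x_Z$, $K_Z/\bar x_Z$ and $V_Z$ constant, which leaves $B$ unchanged. The bifurcation is then supercritical.
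\end{proof}

The multistationarity need not be observed in the reactor in which the network oscillates.

\begin{corollary}\label{cor:multi}
Let $\Gamma$ be reversible and mass-conserving. Suppose that, with mass action kinetics, $\Gamma$ has two positive steady states either in an open reactor with linear outflows or in one class of the closed reactor. Then all conclusions of Theorem \ref{thm:main} hold in both settings.
\end{corollary}

\begin{proof}
Lemma \ref{lem:inj} gives a critical fragment for (MA). A pair that is admissible for (MA) is admissible for (MM), so the fragment is critical there too.
\end{proof}

For the second corollary we need a lemma. Its last step is the spectral shift from \cite[Section 8]{V}.

\begin{lemma}\label{lem:shift}
Suppose that a system with positive inflows and linear outflow terms $\ell_ix_i$ has a positive steady state with a nonreal eigenvalue of nonnegative real part. Then a change of $F$ and $\ell$ produces a local Hopf bifurcation.
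\end{lemma}

\begin{proof}
Adding $t_i$ to $\ell_i$ and $t_i\bar x_i$ to $F_i$ preserves $\bar x$ and replaces $\Jac$ by $\Jac-\diag(t)$. With a small $t<0$ we make the real part positive. Consider the product of the numbers $\lambda_a+\lambda_b-\lambda_c-\lambda_d$ over all ordered pairs of distinct multisets $\{a,b\},\{c,d\}$ of indices. It is symmetric in the eigenvalues, hence a polynomial in $t$. It is nonzero for $t_i=3^i\tau$ with $\tau$ large. After a further small change of $t$, all eigenvalues are therefore simple, and only conjugate eigenvalues share a real part. Now increase all $t_i$ at the same speed until the nonreal pair crosses the imaginary axis.
\end{proof}

\begin{corollary}\label{cor:inst}
In setting \textup{(MA)} or \textup{(MM)}, a reversible, mass-conserving network admits a local Hopf bifurcation if and only if it admits an unstable steady state.
\end{corollary}

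\begin{proof}
A Hopf bifurcation produces unstable steady states. For the converse, Theorem \ref{thm:main} applies if there is a critical fragment. Otherwise $\Jac$ is a $P^-$ matrix and has no positive real eigenvalue. An unstable eigenvalue is then nonreal, and Lemma \ref{lem:shift} applies.
\end{proof}

\begin{remark}[Outflows by mass action]
Setting (MA) can be realized by a fully open mass action network. Give each species a scavenger $T_i$, with reactions $0\rightleftharpoons T_i$ and $hX_i+T_i\to0$; the case $h=1$ is bimolecular. Choose the rate constants $V_i/h$, $K_i^h/\epsilon$ and $1/\epsilon$, in this order, and write $\epsilon\tau_i$ for the concentration of $T_i$. Then
\[
\epsilon\dot\tau_i=V_i/h-(K_i^h+x_i^h)\tau_i ,
\]
and $X_i$ is removed at the rate $hx_i^h\tau_i$. The critical manifold is normally attracting and carries \eqref{eq:ode}. By Fenichel's theorem \cite{F}, the Hopf bifurcation and the stable limit cycle persist for small $\epsilon$.
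\end{remark}

\section{Interpretation: where the negative feedback comes from}\label{sec:int}

Equation \eqref{eq:C} has a chemical reading. The species of $I$ are fast, and their outflows hardly respond to concentration changes. Their $k-1$ balance conditions tie the $k$ reactions of $E$ into one effective reaction, which is why $C$ has rank one. For this reaction, $X$ is a product that accelerates it or a substrate that inhibits it. The species $Z$ behaves normally: it is a substrate that accelerates the reaction or a product that inhibits it. This is the feedback structure of the glycolytic models of Higgins and Sel'kov \cite{H,S}. Proposition \ref{prop:ex} finds it in every network with a critical fragment.

If the fragment is autocatalytic, the reason is familiar: growth consumes food, and the food runs short. But a positive feedback may also arise from mutual inhibition, with no autocatalysis \cite{VS}. The proof shows that this makes no difference. If no exchange of species reversed the feedback, then the bases $\kappa^+$ and $\kappa^-$ would make the same reactions autocatalytic in both directions at once. This cannot persist when the reactions are driven strongly in one direction.

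\section{Examples}\label{sec:ex}

\subsection{Example I: sequestration}
Consider the bimolecular network
\begin{equation}\label{eq:seq}
X_1+X_2\rightleftharpoons P,\qquad X_2+X_3\rightleftharpoons Q,\qquad X_1\rightleftharpoons2X_3 .
\end{equation}
It has deficiency zero and conserves the masses $(2,1,1,3,2)$ of $(X_1,X_2,X_3,P,Q)$. For $\kappa=\{X_1,X_2,X_3\}$ and all three reactions, the product \eqref{eq:crit} is
\[
\det\begin{pmatrix}1&0&1\\1&1&0\\0&1&-2\end{pmatrix}\det\begin{pmatrix}1&0&1\\1&1&0\\0&1&0\end{pmatrix}=-1 .
\]
Nothing else has to be checked: Theorem \ref{thm:main} gives multistationarity, Turing instability and periodic orbits.

\subsection{Examples II--IV: the hypotheses are needed}
Each of the following mass action networks satisfies \eqref{eq:crit} and has no periodic orbit in the stated reactor.

\paragraph{Example II: no conservation of mass.} The network $2X\rightleftharpoons3X$ gives a scalar equation in setting (MA).

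\paragraph{Example III: no reversibility.} The network $2X_1+X_2\to2X_1+P$, $X_1+2X_2\to2X_2+P$ conserves mass, and the product \eqref{eq:crit} for $\kappa=\{X_1,X_2\}$ is $-3$. For any increasing outflows, the equations for $(x_1,x_2)$ form a planar system with negative divergence. On a periodic orbit $x_1$ and $x_2$ would be constant, and then so would $x_P$.

\paragraph{Example IV: no saturation.} The network $Z+X\rightleftharpoons2X$ is reversible and conserves mass, and $\kappa=\{X\}$ is critical. With linear outflows,
\[
\operatorname{div}(f/x_X)=-k^+-k^--\ell_Z/x_X-F_X/x_X^2<0 ,
\]
so Dulac's criterion excludes periodic orbits. In setting (MA) the network oscillates.

\section{Linear outflows}\label{sec:lin}

We now consider \emph{fully open} mass action systems, that is, setting (MA) with $V=0$. Example IV shows that Theorem \ref{thm:main} fails for them. The reason is that Lemma \ref{lem:real} now holds only under the constraint
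\begin{equation}\label{eq:constraint}
\delta>N(v^+-v^-),
\end{equation}
because $F=\delta-N(v^+-v^-)$. We give two cases in which the constraint does no harm. Neither uses \eqref{eq:mass}.

\begin{proposition}\label{prop:lin}
Let $(\kappa,E)$ be a critical fragment of smallest size in a reversible network, oriented so that \eqref{eq:crit} holds. Suppose that $N[\kappa,E]\,v<0$ for some $v>0$. Suppose also that some species $Z\notin\kappa$ occurs in exactly one reaction $j\in E$, and on one side only. Then the fully open mass action system admits a local Hopf bifurcation from a stable steady state.
\end{proposition}

\begin{proof}
Take $v^+=v$ and $v^-$ small, so that $p_\kappa<0$ and $N_\kappa(v^+-v^-)<0$. By Lemma \ref{lem:sig}, the matrix \eqref{eq:G} has a positive diagonal. Hence $(u_X)_j(a_X)_j>0$ for some $X\in\kappa$. By Cramer's rule, replacing $X$ by $Z$ multiplies $p_\kappa$ by $N_{Zj}W_{Zj}(u_X)_j(a_X)_j$. This factor is negative, since $N_{Zj}W_{Zj}<0$. So \eqref{eq:ex} holds with $I=\kappa\setminus\{X\}$.

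The proof of Proposition \ref{prop:hopf} does not use \eqref{eq:mass}, and it allows the $\delta_i$, $i\notin\kappa$, to be arbitrarily large. For $i\in\kappa$ the right-hand side of \eqref{eq:constraint} is negative. Thus \eqref{eq:constraint} can be met.
\end{proof}

For \eqref{eq:seq} take $v=(1,3,1)$ and $Z=P$. The fragment has smallest size. Indeed, no species occurs on both sides of a reaction, so the polynomials \eqref{eq:p} of size one are nonnegative. Two reactions share only one species, so those of size two are products of those of size one. Hence \eqref{eq:seq} oscillates with linear outflows as well.

The last result does not need reversibility. Here $N$ is the stoichiometric matrix of an arbitrary network, and $Y$ is its matrix of reactant coefficients.

\begin{theorem}\label{thm:fold}
Let $s=\operatorname{rank}N$. Suppose that for some $v>0$ with $Nv=0$ the matrix $A=N\diag(v)Y^T$ has two principal minors of order $s$ with opposite signs. Then the fully open mass action system admits a local Hopf bifurcation.
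\end{theorem}

The hypothesis says that the reduced Jacobian determinant of the closed system changes sign as the concentrations vary at a fixed flux.

\begin{proof}
Let $\chi(z)=\det(\diag(z)-A)$. Its homogeneous part of lowest degree is
\[
\chi_0(z)=\sum_{|\kappa|=s}\det(-A[\kappa])\prod_{i\notin\kappa}z_i .
\]
It takes both signs on the positive orthant, so $\chi_0(\delta)=0$ for some $\delta>0$. Then $\chi_0$ vanishes at the point $(1+\mathrm i)\delta$ of the open cone $\Omega=\{z\in\mathbb C^n:\operatorname{Re}z>0,\ \operatorname{Im}z>0\}$. As $t\downarrow0$, $t^{s-n}\chi(tz)\to\chi_0(z)$ locally uniformly. A nonzero limit of zero-free holomorphic functions is zero-free, so $\chi$ has a zero $z\in\Omega$.

Put $\bar x=\operatorname{Im}z$ and $F_i=\ell_i\bar x_i=\operatorname{Re}z_i$, and choose the rate constants so that the flux at $\bar x$ is $v$. Then $\bar x$ is a steady state with eigenvalue $\mathrm i$. Apply Lemma \ref{lem:shift}.
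\end{proof}

An example is the dual futile cycle
\begin{align*}
S_0+K&\rightleftharpoons C_1\to S_1+K\rightleftharpoons C_2\to S_2+K,\\
S_2+P&\rightleftharpoons C_3\to S_1+P\rightleftharpoons C_4\to S_0+P .
\end{align*}
Here $s=6$. The left kernel of $A$ is spanned by the totals of substrate, $K$ and $P$. A right kernel vector $\xi$ is determined by the free values $(\xi_{S_1},\xi_K,\xi_P)$, with $\xi_{C_2}=\xi_{C_3}=\xi_{S_1}+\xi_K$ and $\xi_{C_1}=\xi_{C_4}=\xi_{S_1}+\xi_P$. Up to a common nonzero factor, a principal minor of order six is the product of the complementary $3\times3$ minors of these two kernel bases. The product is $+1$ for the complement $\{S_1,C_2,C_4\}$ and $-1$ for $\{S_1,C_1,C_3\}$. The fully open cycle therefore admits a Hopf bifurcation, although the closed one does not \cite{V2}.

\section{Conclusion}\label{sec:con}

For reversible, mass-conserving networks in an open reactor with saturation, a positive feedback always comes with the negative feedback that oscillation requires. A critical fragment is thus a complete stoichiometric test for Criterion I of \cite{V}, and every network that can be unstable can oscillate. These are statements about capacities: the different behaviors may occur at different parameters, and our construction uses widely separated time scales. Two questions remain open.

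\paragraph{Linear outflows.} Does every multistationary, reversible, mass-conserving, fully open mass action system admit a Hopf bifurcation? Example IV is not multistationary and does not decide this. Section \ref{sec:lin} gives only partial answers, because the exchanges in Proposition \ref{prop:ex} need not respect \eqref{eq:constraint}.

\paragraph{Stable cycles without cooperativity.} We used one cooperative outflow to fix the sign of the Lyapunov coefficient. We do not know whether Michaelis--Menten outflows always suffice for a stable limit cycle.

\begin{thebibliography}{99}\small
\bibitem{B} M. Banaji. Inheritance of oscillation in chemical reaction networks. \emph{Appl. Math. Comput.} 325 (2018), 191--209.
\bibitem{BDB} M. Banaji, P. Donnell, S. Baigent. $P$ matrix properties, injectivity, and stability in chemical reaction systems. \emph{SIAM J. Appl. Math.} 67 (2007), 1523--1547.
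\bibitem{BP} M. Banaji, C. Pantea. Some results on injectivity and multistationarity in chemical reaction networks. \emph{SIAM J. Appl. Dyn. Syst.} 15 (2016), 807--869.
\bibitem{BSV} A. Blokhuis, P. F. Stadler, N. Vassena. Stoichiometric recipes for periodic oscillations in reaction networks. arXiv:2508.15273.
\bibitem{BD} J. Boissonade, P. De Kepper. Transitions from bistability to limit cycle oscillations. Theoretical analysis and experimental evidence in an open chemical system. \emph{J. Phys. Chem.} 84 (1980), 501--506.
\bibitem{C} B. L. Clarke. Stoichiometric network analysis. \emph{Cell Biophys.} 12 (1988), 237--253.
\bibitem{CF} G. Craciun, M. Feinberg. Multiple equilibria in complex chemical reaction networks: I. The injectivity property. \emph{SIAM J. Appl. Math.} 65 (2005), 1526--1546.
\bibitem{F} N. Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} 31 (1979), 53--98.
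\bibitem{FF} M. E. Fisher, A. T. Fuller. On the stabilization of matrices and the convergence of linear iterative processes. \emph{Proc. Cambridge Philos. Soc.} 54 (1958), 417--425.
\bibitem{GS} T. Gedeon, E. D. Sontag. Oscillations in multi-stable monotone systems with slowly varying feedback. \emph{J. Differential Equations} 239 (2007), 273--295.
\bibitem{GH} J. Guckenheimer, P. Holmes. \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields.} Springer, 1983.
\bibitem{H} J. Higgins. A chemical mechanism for oscillation of glycolytic intermediates in yeast cells. \emph{Proc. Natl. Acad. Sci. USA} 51 (1964), 989--994.
\bibitem{I} A. N. Ivanova. Conditions for uniqueness of the stationary states of kinetic systems, connected with the structures of their reaction mechanisms. \emph{Kinet. Katal.} 20 (1979), 1019--1023.
\bibitem{K} Yu. A. Kuznetsov. \emph{Elements of Applied Bifurcation Theory.} 3rd ed., Springer, 2004.
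\bibitem{MR} M. Mincheva, M. R. Roussel. Graph-theoretic methods for the analysis of chemical and biochemical networks. I. \emph{J. Math. Biol.} 55 (2007), 61--86.
\bibitem{PR} T. Parthasarathy, G. Ravindran. $N$-matrices. \emph{Linear Algebra Appl.} 139 (1990), 89--102.
\bibitem{S} E. E. Sel'kov. Self-oscillations in glycolysis. 1. A simple kinetic model. \emph{Eur. J. Biochem.} 4 (1968), 79--86.
\bibitem{T} J. T\'oth. Multistationarity is neither necessary nor sufficient to oscillations. \emph{J. Math. Chem.} 25 (1999), 393--397.
\bibitem{V} N. Vassena. Mass action systems: two criteria for Hopf bifurcation without Hurwitz. arXiv:2402.18188.
\bibitem{V2} N. Vassena. Sequential and distributive dual futile cycle: Hopf bifurcation can occur under parameter-rich kinetics but cannot occur under mass action kinetics. arXiv:2608.27081.
\bibitem{VS} N. Vassena, P. F. Stadler. Unstable cores are the source of instability in chemical reaction networks. arXiv:2308.11486.
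\end{thebibliography}

\end{document}
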